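\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\NE}{\overline{NE}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[A characterization of projective spaces]
{A short proof of the Chen--Tseng characterization of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that a projective $n$-fold with isolated local
complete intersection quotient singularities and an extremal ray of length
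at least $n+1$ is $\PP^n$. It needs neither twisted curves, nor the cone
and contraction theorems, nor the theory of singular rational curves.
The smooth case is reproved along the way.
\end{abstract}
\maketitle

\section{Introduction}
Varieties are complex unless another ground field is named. Among smooth
varieties, $\PP^n$ is singled out by the anticanonical degrees of its curves.

\begin{Thm}[\cite{cmsb} and \cite{keb}]\label{smooth}
A projective manifold of dimension $n\geq3$ on which all curves have
anticanonical degree at least $n+1$ is isomorphic to $\PP^n$.
\end{Thm}

The theorem is due to Cho, Miyaoka and Shepherd-Barron, and Kebekus
shortened their argument. Chen and Tseng then allowed local complete
intersection quotient (LCIQ) singularities. These are \'etale locally of
the form $V/G$, with $V$ a local complete intersection and $G$ a finite
group acting freely in codimension one. The purpose of this note is to give
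a simpler proof of their theorem.

\begin{Thm}[\cite{ct07}]\label{main}
Suppose that a projective variety $X$ of dimension $n\geq3$ has only
isolated LCIQ singularities, and that $\NE(X)$ has a $K_X$-negative
extremal ray $R$ all of whose curves $\Gamma$ satisfy
$-K_X\cdot\Gamma\geq n+1$. Then $X$ is isomorphic to $\PP^n$.
\end{Thm}

A divisor which is not nef is negative on some extremal ray. So we obtain
the following statement, which contains Theorem~\ref{smooth}.

\begin{Cor}
A projective variety of dimension $n\geq3$ with only isolated LCIQ
singularities, on which all curves have anticanonical degree at least
$n+1$, is isomorphic to $\PP^n$.
\end{Cor}

Here is the strategy. Throughout the note we put
\[ \tau=n+\tfrac12 . \]
Embed $X$ in a projective space so that all rational curves have degree at
least $h$, and call a rational curve \emph{short} if its degree is less
than $2h$. Short curves cannot break. Suppose that there is no smooth point
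such that the short curves through it cover $X$. Then an elementary count
shows that maps of degree $d$ from a fixed curve to $X$ depend on at most
$\tau d/h+O(1)$ parameters. For an embedding adapted to $R$, Mori's
Frobenius trick \cite{mori} produces more maps than this. Hence the short
curves through some smooth point $x$ do cover $X$. Their universal family
gives a finite map from a cone onto $X$. We show that this map has local
degree one at the vertex. The vertex is therefore smooth, so the cone is
$\PP^n$, and the map is then easily seen to be an isomorphism.

We compare this with the earlier proofs. The one in \cite{ct07} uses twisted
stable maps and orbifold Riemann--Roch, the contraction theorem (through
\cite{ct09}), and Kebekus's theorems on singular rational curves and the
tangent map \cite{kea}. Fujino, Jovinelly, Lehmann and Riedl \cite{fjlr}
recently proved a more general theorem, which includes all log canonical
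pairs with a ray of length greater than $n$. They use quasi-log schemes,
terminal models and very free curves of higher genus on terminal Fano
varieties, and they conclude by quoting the main criterion of \cite{cmsb}.
None of these results is used here. Besides textbook material, we quote only
the existence of the space of ordinary stable maps and the usual lower bound
for the deformations of a map from an ordinary smooth curve
(Lemma~\ref{deform}).

Several ideas are borrowed. Weighing the parameters spent against the
rational curves broken off is the idea of the optimal bend-and-break of
\cite{jlr}, and it is applied to the present problem in \cite{fjlr}. We do
the count in the familiar quasi-map compactification. Lemma~\ref{preimage}
recasts the ruled surface estimate of \cite{cmsb} and
\cite[Section~3.1]{keb}. The contraction of the universal family, the
ramification computation and the final passage through a quotient of
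$\PP^n$ also follow those two papers. The savings come from the two-step
count in Proposition~\ref{count}, from the convexity argument in
Lemma~\ref{polarization}, and from the use of the local degree in
Lemma~\ref{vertex}.

Section~\ref{basesec} contains the parameter count. In
Section~\ref{shortsec} we find the point $x$. In Section~\ref{conesec} we
study the cone and finish the proof of Theorem~\ref{main}. The last section
recalls how Chen and Tseng deduce their result on threefolds.

\section{Base points and rational curves}\label{basesec}
In this section the ground field is algebraically closed of any
characteristic. Let $X\subset\PP^r$ be a projective variety of dimension
$n\geq1$, and let $h$ be a positive integer such that every rational curve
on $X$ has degree at least $h$. For $x\in X$, let $Z_x$ be the closure of
the union of the short rational curves through $x$. Let $C$ be a smooth
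projective curve of genus $g$. We write $\Mor_d(C,X)$ for the space of maps
$f$ with $\deg f^*\mO(1)=d$.

\begin{Prop}\label{count}
Suppose that $Z_x\neq X$ for all $x$ outside a finite set $\Sigma\subset X$.
Then for all $d\geq0$,
\[ \dim\Mor_d(C,X)\leq \tau d/h+2n+g. \]
\end{Prop}

For a line bundle $L$ on $C$, the maps $f:C\to X$ with $f^*\mO(1)\cong L$
form a locally closed subset
\[ M_L\subset\PP\bigl(H^0(C,L)^{\oplus(r+1)}\bigr). \]
Its points are the tuples of sections, up to a scalar, which satisfy the
equations of $X$ and have no common zero. A tuple $s$ in the closure of
$M_L$ still satisfies the equations, but it may have a divisor $E_s$ of
common zeros. Dividing by an equation of $E_s$ gives a map
$\bar s\in M_{L(-E_s)}$.

\begin{Lem}\label{basepoint}
Let $s\in\overline{M_L}$, and let $c$ be a point of multiplicity $a>0$ in
$E_s$.
\begin{enumerate}
\item We have $a\geq h$.
\item If $a<2h$ and $s$ lies in the closure of $\{f\in M_L: f(c)=x\}$, then
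$\bar s(c)\in Z_x$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose a family of tuples $s_t$ over a smooth pointed curve $(\Delta,0)$
with $s_0=s$ and $s_t\in M_L$ for $t\neq0$. In case (2), choose it so that
$s_t$ maps $c$ to $x$ for $t\neq0$. The family has finitely many common
zeros on $C\times\Delta$. After a sequence $\mu:S\to C\times\Delta$ of point
blow-ups, its base ideal becomes $\mO_S(-G)$ with $G$ exceptional, and we
get a morphism $\phi:S\to X$ with $\phi^*\mO(1)=(\mu^*L)(-G)$.

Let $C'$ be the strict transform of $C\times0$. Then $G|_{C'}=E_s$ and
$\phi|_{C'}=\bar s$. Let $G_c$ and $\Gamma$ be the parts of $G$ and of
$\mu^*(C\times0)$ lying over $(c,0)$. Since
$G_c\cdot(C'+\Gamma)=G_c\cdot\mu^*(C\times0)=0$, we have
\[ \deg\phi_*\Gamma=-G_c\cdot\Gamma=G_c\cdot C'=a. \]
As $\phi_*\Gamma$ is a sum of rational curves, (1) follows. If $a<2h$, the
connected set $\phi(\Gamma)$ is a single short curve. In case (2) it contains
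both $\bar s(c)$ and $x$, because $\Gamma$ meets $C'$ and the strict
transform of $c\times\Delta$.
\end{proof}

By a \emph{family} in $M_L$ we mean a nonempty irreducible locally closed
subset.

\begin{Lem}\label{break}
Let $M\subset M_L$ be a family whose members all send a given point $c\in C$
into a closed set $W\subset X$, with $\dim W<\dim M$. Then there are an
effective divisor $E$ of degree $a\geq h$ and a family
$M'\subset M_{L(-E)}$ such that
\[ \dim M\leq\dim M'+\dim W+a/h. \]
If $W=\{x\}$ and $a<2h$, then all members of $M'$ send $c$ into $Z_x$.
\end{Lem}
\begin{proof}
Put $w=\dim W$ and choose $w+1$ linear forms with no common zero on $W$.
For $s\in\overline M$ the vector $s(c)$ lies on the affine cone over $W$,
so it is zero as soon as these forms vanish on it. Thus
$Q=\{s\in\overline M: s(c)=0\}$ is cut out of the projective variety
$\overline M$ by $w+1$ linear equations. Hence $Q$ is nonempty and
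$\dim Q\geq\dim M-w-1$.

For $s\in Q$ write $E_s=a_1c+a_2c_2+\dots+a_jc_j$, with distinct points and
all $a_i>0$. There are finitely many possible types $(a_1,\dots,a_j)$, so
one of them occurs on a constructible subset of dimension $\dim Q$. The
divisors of this type depend on $j-1$ parameters. Hence for one of them,
say $E$, the set $\{s\in Q:E_s=E\}$ has a component of dimension at least
\[ \dim Q-(j-1)\geq\dim M-w-j. \]
The map $s\mapsto\bar s$ embeds this component in $M_{L(-E)}$; let $M'$ be
the image. Lemma~\ref{basepoint}(1) gives $a=\deg E\geq jh$, which proves
the inequality. The last assertion is Lemma~\ref{basepoint}(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Line bundles of degree $d$ depend on $g$ parameters. So it suffices to show
that every family $M\subset M_L$ satisfies
\[ \dim M\leq\tau\deg L/h+2n. \]
We use induction on $\deg L\geq0$, and we may assume that $\dim M>2n$. Then
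$M$ contains a nonconstant map $f$. Pick $c\in C$ with
$x=f(c)\notin\Sigma$. The members of $M$ sending $c$ to $x$ include a family
$M_0$ with $\dim M_0\geq\dim M-n\geq n+1$.

Apply Lemma~\ref{break} to $M_0$ with $W=\{x\}$. If the degree drops by at
least $2h$, stop. Otherwise the new family sends $c$ into $Z_x$, and its
dimension is greater than $\dim M_0-2\geq n-1\geq\dim Z_x$. In that case
apply the lemma once more, with $W=Z_x$. Either way we reach a family $M'$
of degree $\deg L-a$, where $a\geq2h$ and
\[ \dim M-\dim M'\leq n+(n-1)+\frac ah
   \leq\frac{(2n-1)a}{2h}+\frac ah=\frac{\tau a}{h}. \]
The induction hypothesis for $M'$ now gives the bound for $M$.
\end{proof}

\section{Short rational curves}\label{shortsec}
In this section $X$ and $R$ are as in Theorem~\ref{main}. Our aim is the
following statement.

\begin{Prop}\label{cover}
There are an embedding $X\subset\PP^r$ and a positive integer $h$ such that
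all curves on $X$ have degree at least $h$, and $Z_x=X$ for some smooth
point $x$.
\end{Prop}

We first choose the embedding. This is the only place where $R$ is used.

\begin{Lem}\label{polarization}
There is a very ample divisor $H$ such that $K_X+(\tau/h)H$ is not nef,
where $h$ is the least $H$-degree of a curve on $X$.
\end{Lem}
\begin{proof}
Let $P\subset N_1(X)$ be the convex set of all classes
\[ \sum_i\lambda_i[\Gamma_i]+w,\qquad
   \lambda_i\geq0,\quad\sum_i\lambda_i=1,\quad w\in\NE(X), \]
where the $\Gamma_i$ are irreducible curves. We check that $P$ is closed.
By Carath\'eodory's theorem, $\rho(X)+1$ curves always suffice. Along a
convergent sequence in $P$, every summand has bounded degree with respect to
an ample divisor. So, after passing to a subsequence, each summand and each
$\lambda_i$ converges. If $\lim\lambda_i>0$, the lattice point $[\Gamma_i]$
is eventually constant. The limits of the remaining summands can be absorbed
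in $w$. Thus the limit lies in $P$.

Take $z\in R$ with $-K_X\cdot z=1$. Then $\tau z\notin P$. Indeed, by
extremality all summands in an expression for $\tau z$ would lie in $R$, and
intersecting with $-K_X$ would give $\tau\geq n+1$. Hence there are a real
divisor class $H$ and a number $b$ with
\[ \tau H\cdot z<b\leq H\cdot y\qquad\text{for all }y\in P. \]
The class $H$ is nef, because it is bounded below on a translate of
$\NE(X)$. Adding a small ample class preserves the inequalities, so we may
take $H$ ample and rational. After scaling $H$ and $b$ we may take $H$ very
ample. Now $h\geq b>\tau H\cdot z$, which means that
$(K_X+(\tau/h)H)\cdot z<0$.
\end{proof}

The variety $X$ is normal, and its local presentations $V/G$ glue to a
proper local complete intersection Deligne--Mumford stack $\pi:\mX\to X$.
The map $\pi$ is an isomorphism over $X_{reg}$, and $K_\mX=\pi^*K_X$
\cite[Section~2]{ct09}. We need $\mX$ only in order to apply the standard
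deformation estimate.

\begin{Lem}[{\cite[Theorem~2.10]{ko92}; for stacks,
\cite[Section~4]{ct09}}]\label{deform}
Over an algebraically closed field, let $\mX$ be a proper tame local complete
intersection Deligne--Mumford stack of pure dimension $n$ with projective
coarse space. Let $C$ be a smooth projective curve of genus $g$, with no
stack structure, and let $f:C\to\mX$ be a morphism whose image meets the
smooth locus. Then
\[ \dim_{[f]}\Mor(C,\mX)\geq-\deg f^*K_\mX+n(1-g). \]
\end{Lem}

This holds for the same reason as for a smooth variety. The pull-back of the
cotangent complex is locally a map of two vector bundles which is generically
injective, hence injective. So it is a sheaf $\mathcal F$ of rank $n$ and
degree $\deg f^*K_\mX$. The bound is
$\dim\operatorname{Hom}(\mathcal F,\mO_C)
-\dim\operatorname{Ext}^1(\mathcal F,\mO_C)$, computed by Riemann--Roch on $C$.

\begin{proof}[Proof of Proposition~\ref{cover}]
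Take $H$ and $h$ from Lemma~\ref{polarization}, and embed $X$ by $H$. Some
curve on $X$ has negative intersection with $K_X+(\tau/h)H$. It meets
$X_{reg}$, since $\Sigma=X_{sing}$ is finite. As $\mX$ is proper, a finite
cover of its normalization lifts to a morphism $f:C\to\mX$, with $C$ smooth
and projective of some genus $g$. Put $d=\deg f^*\pi^*H$ and
$\delta=-\deg f^*K_\mX$. Then
\begin{equation}\label{slope}
\delta>\tau d/h.
\end{equation}

Suppose that $Z_x\neq X$ for all $x\notin\Sigma$. Spread out all the data
over a finitely generated subring $\Lambda\subset\CC$, and consider these
two conditions on a geometric fiber:
\begin{enumerate}
\item there is no rational curve of degree less than $h$;
\item $\dim Z_x<n$ for all $x\notin\Sigma$.
\end{enumerate}
They involve only the finite type scheme $\coprod_{0<i<2h}\Mor_i(\PP^1,X)$
and its map $u\mapsto(u(0),u(\infty))$ to $X\times X$. By Chevalley's theorem
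they are constructible conditions on $\Spec\Lambda$. They hold at the generic
point, hence also at a general closed point. Over the algebraic closure of
its residue field, of characteristic $p>0$, we get $C_p\to\mX_p\to X_p$, to
which Proposition~\ref{count} and Lemma~\ref{deform} both apply.

For a power $q$ of $p$, precompose with the Frobenius morphism $C'\to C_p$
of degree $q$. The curve $C'$ again has genus $g$. Since $\mX_p$ is separated
and $C'$ is normal, a map $C'\to\mX_p$ meeting $X_p\setminus\Sigma$ is
determined, up to a unique isomorphism, by its composite with $\pi$.
Therefore
\[ q\delta+n(1-g)\leq\dim\Mor_{qd}(C',X_p)\leq\tau qd/h+2n+g. \]
For large $q$ this contradicts \eqref{slope}.
\end{proof}

\section{Cones}\label{conesec}
From here on we work over $\CC$, and the stack plays no further role.
Theorem~\ref{main} follows from Proposition~\ref{cover} and the next result.

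\begin{Prop}\label{recognize}
Let $X\subset\PP^r$ be a normal projective variety of dimension $n\geq2$ with
isolated singularities, on which all rational curves have degree at least
$h$. If $Z_x=X$ for a smooth point $x$, then $X\cong\PP^n$.
\end{Prop}

Let $H$ be the hyperplane class. For $0<m<2h$, let $\mK_m$ be the space of
one-pointed genus zero stable maps to $X$ of degree $m$ which send the marked
point to $x$. Such a map has exactly one noncontracted component, and this
component maps birationally onto its image. A reducible domain would thus
have a contracted end component with at most two special points, which
stability forbids. So the domain is $\PP^1$ and the map has no nontrivial
automorphism. Consequently $\mK_m$ is a projective scheme with a universal
family \cite{fp}.

Since $Z_x=X$, the curves in some irreducible component of some $\mK_m$ cover
$X$. Let $T$ be the normalization of this component. We obtain a
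$\PP^1$-bundle $\psi:U\to T$, a section $\sigma\subset U$, and a surjection
$e:U\to X$ with $e(\sigma)=x$. Only finitely many fibers of $\psi$ have a
given image in $X$, because a curve has finitely many branches at $x$.

\begin{Lem}\label{section}
There is a section $D$ of $\psi$, disjoint from $\sigma$, such that
$e^*H\sim mD$. The line bundle $A=\mO_U(D)|_D$ on $D\cong T$ is ample.
\end{Lem}
\begin{proof}
Pull back a hyperplane which misses $x$. This gives a divisor contained in
the $\mathbb A^1$-bundle $U\setminus\sigma$. In a local fiber coordinate $t$
it has an equation $t^m+b_1t^{m-1}+\dots+b_m=0$. The barycenter $t=-b_1/m$
does not depend on the coordinate, and it defines $D$. The class $e^*H-mD$
is trivial on the fibers and on $\sigma$, so it is trivial.

In particular $A^m\cong(e|_D)^*\mO(1)$, and it remains to see that $e|_D$ is
finite. If it contracted a curve $\Gamma\subset D\cong T$, we would have
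$(e^*H)^2\cdot\psi^{-1}(\Gamma)=m^2A\cdot\Gamma=0$. Then all fibers over
$\Gamma$ would map onto the same curve, which is impossible.
\end{proof}

Thus $U\setminus D$ is the total space of $A^{-1}$, with zero section
$\sigma$. Put
\[ S=\bigoplus_{k\geq0}H^0(T,A^k),\qquad Y=\Proj S[w],\qquad\deg w=1. \]
The projective cone $Y$ is the normal variety obtained from $U$ by
contracting $\sigma$ to a point $v$. The divisor $D$ is ample on $Y$, and
$Y\setminus D=\Spec S$. The map $e$ descends to a surjection
\[ \beta:Y\to X,\qquad\beta(v)=x, \]
which is finite because $\beta^*H\sim mD$. In particular $\dim T=n-1$. Let
$X^\circ\subset X_{reg}\setminus\{x\}$ be a dense open set over which $\beta$
is \'etale.

We identify the fibers of $\psi$ with the rulings of $Y$. Fix a general
ruling $F$, put $\ell=\beta(F)$, and let $f:(\PP^1,0)\to(X,x)$ be the
corresponding stable map. Then $\ell$ meets $X^\circ$, and $F\setminus\{v\}$
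avoids the finite set $\beta^{-1}(X_{sing}\cup\{x\})$. So
$\ell\subset X_{reg}$ and $f^{-1}(x)=\{0\}$. It follows that $[f]$ is the
only point of $\mK_m$ with image $\ell$. Being general, $[f]$ lies on a
single component of $\mK_m$ and has a single preimage in $T$. Hence $F$ is
the only ruling which maps onto $\ell$.

\begin{Lem}\label{splitting}
We have $-K_X\cdot\ell=n+1$, and the cokernel $N$ of
$df:T_{\PP^1}\to f^*T_X$ is $\mO(1)^{\oplus(n-1)}$.
\end{Lem}
\begin{proof}
Write $f^*T_X=\bigoplus\mO(a_i)$. Moving $f$ in $T$ and reparametrizing
$(\PP^1,0)$ give sections of $f^*T_X$ which vanish at $0$. They span the
general fiber, because $e$ is \'etale at a general point of $F$. So all
$a_i\geq1$, and $H^1(f^*T_X(-1))=0$. The space of maps $(\PP^1,0)\to(X,x)$
is therefore smooth of dimension $h^0(f^*T_X(-1))=\sum a_i$ at $f$. Dividing
by the automorphisms of $(\PP^1,0)$ gives $\sum a_i-2=\dim T=n-1$. Hence
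$f^*T_X=\mO(2)\oplus\mO(1)^{\oplus(n-1)}$, and the nonzero map $df$ is an
isomorphism onto the first summand.
\end{proof}

\begin{Lem}\label{preimage}
The only irreducible curve in $\beta^{-1}(\ell)$ through $v$ is $F$.
\end{Lem}
\begin{proof}
Let $B\subset U$ be the strict transform of such a curve, so that
$\sigma\cdot B>0$. Let $\nu:\tilde B\to U$ be its normalization. Then
$e\circ\nu=f\circ\gamma$ for a map $\gamma:\tilde B\to\PP^1$ of some degree
$k\geq1$. From $e^*H\sim mD$ and $H\cdot\ell=m$ we get $D\cdot B=k$.

The Euler vector field of the line bundle $U\setminus D$ has simple zeros
along $\sigma$ and $D$, so $T_{U/T}\cong\mO_U(\sigma+D)$. Hence
$\nu^*T_{U/T}$ has degree greater than $k$. On the other hand, $\gamma^*N$ is
a sum of line bundles of degree $k$. The composite
\[ \nu^*T_{U/T}\xrightarrow{\ de\ }\gamma^*f^*T_X\longrightarrow\gamma^*N \]
is therefore zero. At a general point of $B$ the map $de$ is injective, since
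$\ell$ meets $X^\circ$. It sends both the vertical direction and the tangent
direction of $B$ into the tangent line of $\ell$, so these two directions
agree. Thus $B$ is a fiber of $\psi$. It maps onto $\ell$, so it is $F$.
\end{proof}

\begin{Lem}\label{vertex}
We have $Y\cong\PP^n$, with $D$ a hyperplane and $F$ a line.
\end{Lem}
\begin{proof}
Let $X'$ be a small analytic ball around $x$, and let $Y'$ be the connected
component of $\beta^{-1}(X')$ containing $v$. By Lemma~\ref{preimage} we may
assume that $Y'\cap\beta^{-1}(\ell)\subset F$. The map $Y'\to X'$ is finite,
and it is a covering over the connected set $X'\cap X^\circ$. A general point
of $\ell\cap X'$ lies in $X^\circ$ and has only one preimage in $F$. So the
covering has degree one. As $X'$ is normal, $Y'\to X'$ is an isomorphism.
Hence $Y$ is smooth at $v$.

Lifting a homogeneous basis of the cotangent space at $v$, we see that the
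$n$-dimensional graded ring $S$ is generated by $n$ homogeneous elements. So
it is a polynomial ring. The group $\CC^*$ acts freely on
$\Spec S\setminus\{v\}=U\setminus(\sigma\cup D)$, in particular on the
punctured coordinate axes. Hence all the generators have degree one. Thus
$Y=\PP^n$ and $D=\{w=0\}$, and $F$ is a line because $D\cdot F=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{recognize}]
The open set $Y_0=\beta^{-1}(X_{reg})$ is the complement of a finite set in
$\PP^n$, and it contains the line $F$. By Lemma~\ref{splitting}, the
ramification divisor of $Y_0\to X_{reg}$ has degree
\[ K_{\PP^n}\cdot F-K_X\cdot\ell=0 \]
on $F$, so it is empty. Thus $Y_0\to X_{reg}$ is a finite \'etale cover. It
is Galois, because $Y_0$ is simply connected. Its deck transformations extend
to $\PP^n$, which is the normalization of $X$ in the function field of $Y_0$.

Suppose that $\theta\neq1$ is a deck transformation. Having finite order, it
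is given by a diagonalizable matrix with at least two distinct eigenvalues.
Two corresponding eigenvectors span a line which $\theta$ preserves and on
which it acts nontrivially. So $\beta$ maps this line with degree at least
two onto a rational curve. That curve has degree at most $m/2<h$, a
contradiction. Hence $\beta$ is finite and birational. Since $X$ is normal,
$\beta$ is an isomorphism.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{Rem}
The proof only used that $n\geq2$ and that $-K_X\cdot\Gamma>n+\frac12$ for
the curves $\Gamma$ in $R$.
\end{Rem}

\section{Threefolds}
For completeness we include the application to threefolds. Both the statement
and its deduction from Theorem~\ref{main} are due to Chen and Tseng.

\begin{Thm}[\cite{ct07}]
A normal $\QQ$-Gorenstein projective threefold $X$ on which all curves have
anticanonical degree at least $4$ is isomorphic to $\PP^3$.
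\end{Thm}
\begin{proof}
The relative minimal model program gives a projective birational morphism
$\mu:Z\to X$, with $Z$ terminal and $\QQ$-factorial and $K_Z$ nef over $X$.
Terminal threefold singularities are isolated and LCIQ, and the negativity
lemma gives $-K_Z=-\mu^*K_X+E$ with $E\geq0$. See \cite{km} for these facts.

If $E\neq0$, choose an extremal ray $R$ of $\NE(Z)$ on which $E$ is positive.
If $E=0$, choose one on which $-\mu^*K_X$ is positive. As $-K_X$ is nef, $R$
is $K_Z$-negative in both cases. So $\mu$ contracts no curve $\Gamma$ in $R$,
and $-K_Z\cdot\Gamma\geq-K_X\cdot\mu_*\Gamma\geq4$. Theorem~\ref{main} gives
$Z\cong\PP^3$. A birational morphism from $\PP^3$ to a projective variety
contracts no curve, and $X$ is normal, so $\mu$ is an isomorphism.
\end{proof}

\end{document}
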